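\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\w}{{\omega}}
\newcommand{\e}{{\varepsilon}}

\begin{document}

\title{The Smallest Intrinsically $n$-linked Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $K_{2n,2n}$ is intrinsically $n$-linked for every $n>1$. Hence $K_{r,s}$ is intrinsically $n$-linked exactly when $r,s\geq 2n$. We also show that, for all sufficiently large $n$, a complete multipartite graph is intrinsically $n$-linked exactly when it has $n$ disjoint cycles. In particular, for such $n$ the smallest intrinsically $n$-linked complete graph is $K_{3n}$.
\end{abstract}

\maketitle

\section{Introduction}

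A link in $\R^3$ is \emph{non-split} if no 2-sphere in its complement has components of the link on both sides. A graph is \emph{intrinsically $n$-linked} if each of its embeddings in $\R^3$ has $n$ disjoint cycles that form a non-split link. The case $n=2$ is well understood. The first example, $K_6$, is due to Conway and Gordon \cite{CG} and Sachs \cite{Sa}. By the theorem of Robertson, Seymour, and Thomas \cite{RST}, the intrinsically 2-linked graphs are those with a minor in the Petersen family.

Much less is known for larger $n$. Flapan, Naimi, and Pommersheim \cite{FNP} showed that $K_{10}$ is intrinsically 3-linked and that $K_9$ is not. Bowlin and Foisy \cite{BF} found further intrinsically 3-linked graphs, and Flapan, Foisy, Naimi, and Pommersheim \cite{FFNP} gave examples for every $n$. The work closest to ours is that of O'Donnol \cite{OD}, who proved that $K_{2n+1,2n+1}$ and $K_{2n,2n,1}$ are intrinsically $n$-linked, and that the link can be chosen through any given edge. For $n>2$, that paper leaves open whether $K_{2n,2n}$ and $K_{2n,2n+1}$ are intrinsically $n$-linked.

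In this paper we settle that question. Theorem \ref{bip} states that $K_{2n,2n}$ is intrinsically $n$-linked for every $n>1$. This is best possible, since $n$ disjoint cycles need $2n$ vertices from each part. For $n\geq6$ we show in addition that the link can be chosen through any given edge, and that $K_{2n-1,2n-1,1}$ is intrinsically $n$-linked. Theorem \ref{multi} treats all complete multipartite graphs when $n$ is large: such a graph is intrinsically $n$-linked as soon as it has $n$ disjoint cycles.

Let $m(n)$ be the least $m$ for which $K_m$ is intrinsically $n$-linked. Clearly $m(n)\geq3n$, and by the results above $m(2)=6$ and $m(3)=10$. The bound $m(n)\leq4n+1$ of \cite{OD} was improved by Drummond-Cole and O'Donnol \cite{DO}, who proved that $m(n)\leq\lfloor 7n/2\rfloor$ and that $m(n)/n\to3$. Theorem \ref{multi} gives the exact value $m(n)=3n$ for all but finitely many $n$. Our threshold for $n$ is very large, and we do not determine $m(n)$ below it.

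\section{Key Lemmas}

All embeddings are piecewise linear. Cycles of length three and four are called \emph{triangles} and \emph{squares}. Disjoint means vertex-disjoint, and $G-S$ is the graph left when the vertices of $S$ are deleted from $G$. We identify cycles with their edge sets and add them modulo 2.

Fix a regular projection of an embedded graph $G$. For disjoint edges $e$ and $f$, let $o(e,f)\in\Z_2$ count the crossings of $e$ over $f$. The mod 2 linking number of disjoint cycles $C$ and $D$ is
\[
\w(C,D)=\sum_{e\in C}\sum_{f\in D}o(e,f).
\]
It is symmetric, and additive in each variable. We say that $C$ \emph{links} $D$ if they are disjoint and $\w(C,D)=1$. A nonempty link is \emph{connected} if the relation of linking defines a connected graph on its components. Curves on opposite sides of a sphere do not link, so a connected link is non-split.

In a complete bipartite graph with parts $A$ and $B$, we write $[X;Y]$ for the square on the pairs $X\subset A$ and $Y\subset B$, and we abbreviate $\{x,x'\}$ to $xx'$. The triangle formed by a vertex $z$ and an edge $e$ is written $ze$. If $K\cong K_{3,3}$ and $e$ is an edge of $K$, then $K_e$ is the square of $K$ disjoint from $e$. If $z\notin K$ is adjacent to all of $K$, then the nine triangles $ze$ with $e\in K$ form the \emph{cone} from $z$ over $K$.

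We use the classical fact that a generic drawing of $K\cong K_{3,3}$ in the plane has an odd number of crossings between disjoint edges \cite{vK,Kl}. In our notation,
\begin{equation}\label{vk}
\sum_{f\in K}\sum_{e\in K_f}o(e,f)=1.
\end{equation}
Parts (a) and (b) of the first lemma go back to Sachs \cite{Sa}.

\begin{lem}\label{parity}
Let $K\cong K_{3,3}$ be a subgraph of an embedded graph $G$.
\begin{enumerate}
\item[(a)] If $z\notin K$ is adjacent to all of $K$, then $ze$ links $K_e$ for some edge $e$ of $K$.
\item[(b)] If $G\cong K_{4,4}$, then $G-K_e$ links $K_e$ for some edge $e$ of $K$. Thus every edge of $K_{4,4}$ lies on a square that links the complementary square.
\item[(c)] If $G\cong K_{6,6}$, then some square $S$ of $K$ satisfies $\sum_{e\in S}\sum_{f\in G-S}o(e,f)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $S_e=ze$ in (a) and $S_e=G-K_e$ in (b). In both cases $\sum_{e\in C}S_e=C$ for each square $C$ of $K$. Since $f\in K_e$ exactly when $e\in K_f$, the sum $\sum_{e\in K}\w(S_e,K_e)$ equals the left side of \eqref{vk}. So one of its terms is 1.

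For (c), add the given expression over the nine squares $S$ of $K$. Let $e\in K$, and let $f$ be an edge of $G$ disjoint from $e$. The number of squares of $K$ that contain $e$ and are disjoint from $f$ is 4, 2, or 1, according as $f$ has 0, 1, or 2 ends in $K$. So the total is again the left side of \eqref{vk}.
\end{proof}

\begin{defn}
Let $L$ be a connected link in $G$. A cycle of $G-L$ is \emph{active} if it links some component of $L$, and \emph{inactive} otherwise. We say that $L$ \emph{absorbs} a subgraph $H$ of $G-L$ if there are disjoint triangles and squares in $H$ that cover its vertices and form a connected link together with $L$.
\end{defn}

If $L$ absorbs several disjoint subgraphs, then it absorbs their union. Let $L_1,\dots,L_h$ be the components of $L$. For an edge $f$ of $G-L$, put
\[
c(f)=\Big(\sum_{e\in L_1}o(e,f),\ \dots,\ \sum_{e\in L_h}o(e,f)\Big)\in\Z_2^h.
\]
A cycle is active exactly when the sum of $c$ over its edges is nonzero. In particular, a cycle that is a sum of inactive cycles is inactive.

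In Lemmas \ref{star}--\ref{absorb}, $L$ is a connected link and $H$ is a complete bipartite subgraph of $G-L$ with parts $A$ and $B$. For $X\subset A$ and $Y\subset B$ we put $c(X,Y)=\sum_{x\in X,\,y\in Y}c(xy)$.

\begin{lem}\label{star}
Suppose that $|A|,|B|\geq4$, and that $H$ has an active square but no two disjoint active squares. Then, after possibly exchanging $A$ and $B$, there are a vertex $v\in A$ and a partition of $B$ into at least two blocks such that the active squares of $H$ are exactly the squares $[vx;yy']$ with $y$ and $y'$ in different blocks. If $L$ has one component, there are exactly two blocks.
\end{lem}

We call $v$ the \emph{center} of $H$.

\begin{proof}
For a pair $X\subset A$, let $\Gamma_X$ be the graph on $B$ whose edges are the pairs $Y$ with $[X;Y]$ active. It is complete multipartite, its parts being the fibers of $y\mapsto c(X,\{y\})$. So it is either edgeless or connected. It is enough to find a vertex $v$, say in $A$, that lies on every active square. For then $c(vx,Y)+c(vx',Y)=c(xx',Y)=0$ for each pair $Y$, so $\Gamma_{vx}$ does not depend on $x$, and its parts are the required blocks. Fix an active square $J$.
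\smallskip

\textbf{Case 1:} Some active square meets $J$ in exactly one vertex.
\smallskip

We may write $J=[vu;Y_0]$ and the other square as $[va;Y_1]$, where $a\neq u$ and $Y_0\cap Y_1=\emptyset$. If $[vx;Y_i]$ is active, then all squares disjoint from it are inactive, so $c(vx',Y_{1-i})$ has the same value for all $x'\in A-\{v,x\}$. Applied to $J$, this shows that $[vx;Y_1]$ is active for all $x\neq v,u$. Applied to two of these squares, it shows that $[vx;Y_0]$ is active for all $x\neq v$. Applied to some $[vx;Y_0]$ with $x\neq u$, it shows that $[vu;Y_1]$ is active. Thus $Y_0$ and $Y_1$ are edges of every $\Gamma_{vx}$.

Suppose that $v\notin X$ and that $\Gamma_X$ has an edge. Choose $x\in A$ outside $X\cup\{v\}$. Every edge of $\Gamma_X$ meets every edge of $\Gamma_{vx}$, and so joins $Y_0$ to $Y_1$. Since $\Gamma_X$ is connected and complete multipartite, $B=Y_0\cup Y_1$ and the parts of $\Gamma_X$ are $Y_0$ and $Y_1$. The connected graph $\Gamma_{vx}$ also has an edge from $Y_0$ to $Y_1$. Its complement in $B$ is an edge of $\Gamma_X$, a contradiction. So $v$ lies on every active square.
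\smallskip

\textbf{Case 2:} Every active square meets $J$ in at least two vertices.
\smallskip

For an edge $xy$ of $J$, put $d(xy)=c(xa,yb)$, where $a\in A$ and $b\in B$ are not on $J$. This does not depend on $a$ or $b$, because changing one of them adds a square that meets $J$ in just one vertex. Fix $a$ and $b$. Any square $S$ is the sum of the squares $[xa;yb]$ over its edges $xy$ with $x\neq a$ and $y\neq b$. These squares are inactive unless $xy\in J$. Hence the sum of $c$ over $S$ equals the sum of $d$ over the edges common to $S$ and $J$.

Two disjoint edges of $J$ with $d\neq0$, together with two disjoint edges of $H-J$, would give two disjoint active squares. So the edges of $J$ with $d\neq0$ have a common vertex, and it lies on every active square.
\end{proof}

\begin{defn}
We call $H\cong K_{4,4}$ \emph{exceptional} if its active squares are as described in Lemma \ref{star}, with two blocks of size two.
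\end{defn}

This is the pattern of twelve squares found in Case 1(a) of the proof of \cite[Theorem 1]{OD}, and it is the reason for the two spare vertices in that theorem. The next lemma is a version of O'Donnol's inductive step.

\begin{lem}\label{step}
Suppose that $H$ has an active square.
\begin{enumerate}
\item[(a)] If $H\cong K_{4,4}$ is not exceptional, then $L$ absorbs $H$.
\item[(b)] If $H\cong K_{5,5}$, then $L$ absorbs some $K_{4,4}$ in $H$.
\item[(c)] If $H\cong K_{4,4}$ is exceptional, then $c(A,B)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are clear if $H$ has two disjoint active squares, so we may apply Lemma \ref{star}. Let $v\in A$ be the center. In (a), some block is a single vertex $y$. Then every square through the edge $vy$ is active, and Lemma \ref{parity}(b) gives the two squares we need. In (b), either some block is a single vertex or the blocks have sizes two and three. In both cases there is a $K_{4,4}$ through $v$ that meets some block in exactly one vertex, and (a) applies to it.

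In (c), let $P$ and $Q$ be the blocks and let $X\subset A$ be a pair. The edge set of $H$ is the sum of the inactive squares $[X;P]$, $[X;Q]$, $[A-X;P]$, and $[A-X;Q]$.
\end{proof}

The following lemma lets us do without spare vertices.

\begin{lem}\label{six}
If $H\cong K_{6,6}$ has two disjoint active squares, then $L$ absorbs $H$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{step}(a), $H-S$ is exceptional whenever $S$ is an active square disjoint from another active square. Let $J=[X;Y]$ be such a square. We may assume that the center $v$ of $H-J$ is in $A$. Let $P$ and $Q$ be its blocks, and let $A'=A-X-\{v\}$, a set of three vertices.

Fix $p\in P$ and $q\in Q$. Write $P=\{p,p'\}$, $Q=\{q,q'\}$, and $B'=Y\cup\{p',q'\}$. For each $a\in A'$ the square $[va;pq]$ is active and disjoint from $J$, so $H-[va;pq]$ is exceptional. By Lemma \ref{step}(c),
\[
c(X,B')=c(A'-\{a\},B').
\]
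Add these equations over the three choices of $a$. The right sides cancel, so $c(X,B')=0$, and therefore $c(X,p'q')=c(X,Y)\neq0$. The center of $H-[va;pq]$ thus lies on both $[X;Y]$ and $[X;p'q']$, so it is in $X$. Since $a$, $p$, and $q$ were arbitrary, we have shown the following.
\begin{enumerate}
\item[(i)] The square $[X;pq]$ is active for all $p\in P$ and $q\in Q$.
\item[(ii)] The square $[aa';by]$ is inactive for all distinct $a,a'\in A'$, all $b\in P\cup Q$, and all $y\in Y$.
\end{enumerate}

Write $Y=\{y,y'\}$. The value $c(va,py)$ does not depend on $a\in A'$, by (ii). It does not depend on $p\in P$ either, since $[va;P]$ is inactive. Likewise $c(va,qy)$ does not depend on $a\in A'$ or $q\in Q$. These two values add up to $c(va,pq)\neq0$. After exchanging $P$ and $Q$ if necessary, we may therefore assume:
\begin{enumerate}
\item[(iii)] The square $[va;py]$ is active for all $a\in A'$ and $p\in P$.
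\end{enumerate}

Apply Lemma \ref{parity}(b) in $H-J$ to an edge from $v$ to $P$. The resulting square through this edge is inactive, since otherwise $L$ would absorb $H$. So it has the form $[va;P]$, and it links $[X';Q]$, where $X'=A'-\{a\}$. By additivity,
\[
1=\w\big([va;P],[X';Q]\big)=\sum_{p\in P}\sum_{q\in Q}\w\big([va;py],[X';qy']\big).
\]
Hence $[va;py]$ links $[X';qy']$ for some $p$ and $q$. The first of these squares is active by (iii). The four remaining vertices of $H$ form the square $[X;p'q']$, which is active by (i). So $L$ absorbs $H$, a contradiction.
\end{proof}

\begin{lem}\label{absorb}
If $k\geq2$ and $H\cong K_{2k,2k}$ has two disjoint active squares, then $L$ absorbs $H$.
\end{lem}

\begin{proof}
We use induction on $k$, for all $L$ at once. The case $k=2$ is clear, and $k=3$ is Lemma \ref{six}. Let $k\geq4$, and let $J$ and $J'$ be disjoint active squares. Apply Lemma \ref{step}(b) to a $K_{5,5}$ in $H-J$ that contains $J'$. We obtain disjoint squares $S$ and $S'$ in $H-J$ such that $S$ is active for $L$ and $S'$ is active for $L\cup S$. Now $J$ and $S'$ are disjoint squares of $H-S$, both active for the connected link $L\cup S$. By induction $L\cup S$ absorbs $H-S$.
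\end{proof}

The remaining three lemmas are needed only for Theorem \ref{multi}.

\begin{lem}\label{color}
Let a complete tripartite graph with parts $X,Y,Z$ be embedded in $\R^3$, where $|X|,|Y|\geq4$ and $|Z|\geq3$. Color each triangle red or blue, and let $z\in Z$. Suppose that, among the cones from $z$ over copies of $K_{3,3}$ between $X$ and $Y$, one is entirely red and one is entirely blue. Then some red triangle links a blue triangle.
\end{lem}

\begin{proof}
Suppose not. For disjoint triangles $T$ and $T'$, let $\rho(T,T')$ be $\w(T,T')$ if $T$ is red and 0 if $T$ is blue. By our assumption, $\rho$ is symmetric. For disjoint squares $C,D$ between $X$ and $Y$, and distinct $u,u'\in Z$, consider
\[
\sum_{e\in C}\sum_{f\in D}\rho(ue,u'f)=\sum_{e\in C,\ ue\text{ red}}\w(ue,D).
\]
The right side shows that this quantity is unchanged when $u'$ alone is changed. By symmetry the same holds for $u$. Since $|Z|\geq3$, it does not depend on $(u,u')$ at all. Call it $\rho(C,D)$. Exchanging $u$ and $u'$ gives $\rho(C,D)=\rho(D,C)$.

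Fix $z'\in Z-\{z\}$. For $K\cong K_{3,3}$ between $X$ and $Y$, put
\[
\theta(K)=\sum_{e\in K}\sum_{f\in K_e}\rho(ze,z'f)=\sum_{e\in K,\ ze\text{ red}}\w(ze,K_e).
\]
If the cone from $z$ over $K$ is blue, then $\theta(K)=0$. If it is red, then $\theta(K)=1$ by the proof of Lemma \ref{parity}(a). We reach a contradiction by showing that $\theta$ is constant.

It suffices to compare copies $K$ and $K'$ that differ in one vertex. Say their parts are $\{x_1,x_2,x_3\}$, $Y_0$ and $\{x_1,x_2,x_4\}$, $Y_0$. Choose $y_0\in Y-Y_0$, and for $y\in Y_0$ put
\[
C_y=[x_1x_2;y_0y],\qquad D_y=[x_3x_4;Y_0-\{y\}].
\]
The pairs $(e,f)$ that survive in $\theta(K)+\theta(K')$ have one edge at $x_1$ or $x_2$, the other at $x_3$ or $x_4$, and distinct ends in $Y_0$. Each such pair occurs exactly once among the sets $C_y\times D_y$ and $D_y\times C_y$. Every other pair in these sets involves $y_0$ and occurs twice. Hence
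\[
\theta(K)+\theta(K')=\sum_{y\in Y_0}\big(\rho(C_y,D_y)+\rho(D_y,C_y)\big)=0.\qedhere
\]
\end{proof}

From now on let $\eta=1/100$ and $\e=\eta^2/20$. For the rest of this section, $G$ is an embedded complete multipartite graph with at most $4n$ vertices. A \emph{type} is a set of three parts of $G$, and the type of a triangle is the set of parts that it meets.

\begin{defn}
A connected link $L$ \emph{controls} a pair of parts $P,Q$ if every set of at least $\e n^2$ edges of $G-L$ between $P$ and $Q$ contains an active square.
\end{defn}

If $z$ is a vertex of $G-L$ outside $P\cup Q$, then a square between $P$ and $Q$ is the sum of the four triangles that join $z$ to its edges. So we have:
\begin{itemize}
\item[$(*)$] If $L$ controls $P,Q$, then each vertex $z$ of $G-L$ outside $P\cup Q$ lies on fewer than $\e n^2$ inactive triangles $zxy$ with $x\in P$ and $y\in Q$.
\end{itemize}

\begin{lem}\label{core}
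There are absolute constants $\ell$ and $n_1$ with the following property for $n\geq n_1$. Let $\Sigma$ be a nonempty set of types, all of whose parts have at least $\eta n$ vertices. Suppose that any two members of $\Sigma$ are joined by a sequence in $\Sigma$ in which consecutive types share two parts. Then there is a connected link of at most $\ell$ triangles, with types in $\Sigma$, that controls every pair of parts contained in a member of $\Sigma$.
\end{lem}

\begin{proof}
By the bipartite Ramsey theorem, there is an $r$ such that every 2-coloring of the edges of $K_{r,r}$ has a monochromatic $K_{3,3}$. Let $M$ be the number of ordered pairs of disjoint cycles in $K_{r+3,r+3,3}$ in which the first is a triangle and the second is a triangle or a square. Put
\[
\beta=\frac{\eta^3}{80},\qquad p=\Big(\frac{\beta}{64}\Big)^9\Big(\frac{\e}{16}\Big)^{r^2},\qquad \delta=\frac{p\eta^4}{512M},\qquad \ell=1+\frac{320}{\delta}.
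\]
Throughout the proof, $n$ is large in terms of these constants.
\smallskip

\textbf{Step 1:} The construction of $L$.
\smallskip

Fix $\sigma_0\in\Sigma$, and consider the copies of $K_{3,3,2}$ on its three parts. In each of them, Lemma \ref{parity}(a) gives a triangle $ze$ that links a square $K_e$. This square is a sum of four triangles through the second vertex in the part of $z$. So at least one of the 36 pairs of disjoint triangles in the copy is linked. By averaging, some triangle of type $\sigma_0$ links at least $1/36$ of the triangles of type $\sigma_0$ disjoint from it, and so at least $2\beta n^3$ of them. Start with $L$ equal to this triangle.

As long as possible, add to $L$ an active triangle, with type in $\Sigma$, that links at least $\delta n^3$ inactive triangles or at least $\delta n^4$ inactive squares. The link stays connected, and the set of inactive cycles only shrinks. Since $G$ has at most $64n^3$ triangles and $256n^4$ squares, the process stops with at most $\ell$ components. From now on $L$ is the final link.

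Call a type in $\Sigma$ \emph{dense} if it has at least $\beta n^3$ active triangles. At most $3\ell(4n)^2$ triangles meet $L$, so $\sigma_0$ is dense. Every part of a type in $\Sigma$ has at least $\eta n/2$ vertices outside $L$.
\smallskip

\textbf{Step 2:} If $\{P,Q,R\}$ is dense, then $L$ controls $P,Q$.
\smallskip

Suppose instead that $E$ is a set of at least $\e n^2$ edges of $G-L$ between $P$ and $Q$ that contains no active square. Choose vertices
\[
x_1,\dots,x_{r+3}\in P,\qquad y_1,\dots,y_{r+3}\in Q,\qquad z_1,z_2,z_3\in R
\]
outside $L$, independently and uniformly at random. In a bipartite graph of edge density $d$, if $s$ vertices are chosen in this way from each part, then all $s^2$ pairs are edges with probability at least $d^{s^2}$. This follows from two applications of Jensen's inequality. Hence $x_iy_j\in E$ for all $i,j>3$ with probability at least $(\e/16)^{r^2}$. Applying Jensen's inequality once more, to the choice of $z_1$, we see that the nine triangles $z_1x_iy_j$ with $i,j\leq3$ are all active with probability at least $(\beta/64)^9$. These two events are independent, and a vertex is repeated with probability $O(1/n)$. So, with probability at least $p/2$, both events occur and the chosen vertices span a copy of $K_{r+3,r+3,3}$.

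In that case the copy contains an active triangle that links an inactive triangle or square. Indeed, by the choice of $r$, the edges $x_iy_j$ with $i,j>3$ contain some $K\cong K_{3,3}$ whose cone from $z_1$ is entirely active or entirely inactive. If the cone is active, then by Lemma \ref{parity}(a) one of its triangles links a square of $K$, and that square is inactive because it lies in $E$. If the cone is inactive, then Lemma \ref{color} applies, with the active triangles colored red.

On the other hand, there are only $M$ possible positions for such a pair of cycles. Fix one, and let $k\in\{3,4\}$ be the length of the second cycle. Condition on the first cycle being a given active triangle. Since the process has stopped, this triangle links fewer than $\delta n^k$ inactive cycles of length $k$. Each of them arises from at most 8 choices of the $k$ random vertices. So the probability of finding such a pair in some position is at most
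\[
M\cdot8\delta\,(2/\eta)^4=p/4.
\]
This is a contradiction.
\smallskip

\textbf{Step 3:} Every type in $\Sigma$ is dense.
\smallskip

If $L$ controls $P,Q$ and $\{P,Q,R'\}\in\Sigma$, then by $(*)$ this type has at least
\[
\frac{\eta n}{2}\Big(\frac{\eta^2n^2}{4}-\e n^2\Big)\geq\beta n^3
\]
active triangles. So, by Step 2, a type in $\Sigma$ that shares two parts with a dense type is dense. Starting from $\sigma_0$, we find that all types in $\Sigma$ are dense. Step 2 now gives the lemma.
\end{proof}

The last lemma is a standard exchange argument for hypergraph matchings, of the kind used by Daykin and H\"aggkvist \cite{DH}.

\begin{lem}\label{match}
Let $n$ be sufficiently large, and suppose that $L$ controls all three pairs among the parts $P,Q,R$. Let $H\cong K_{t,t,t}$ be a subgraph of $G-L$ with $t\geq\eta n/2$ vertices in each of $P,Q,R$. Then the vertices of $H$ can be partitioned into active triangles.
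\end{lem}

\begin{proof}
Choose a partition into triangles $x_iy_iz_i$, with $x_i\in P$, $y_i\in Q$, and $z_i\in R$, that has as few inactive triangles as possible. Suppose that $x_1y_1z_1$ is inactive. For distinct $i,j>1$, the triangles numbered $1,i,j$ can be replaced by $x_1y_iz_j$, $x_jy_1z_i$, and $x_iy_jz_1$. By $(*)$, fewer than $3\e n^2$ ordered pairs $(i,j)$ make one of these inactive. Since $(t-1)(t-2)>3\e n^2$, some replacement lowers the number of inactive triangles, a contradiction.
\end{proof}

\section{Main results}

\begin{thm}\label{bip}
For every $n>1$, the graph $K_{2n,2n}$ is intrinsically $n$-linked. More precisely, each of its embeddings in $\R^3$ contains a connected link of $n$ squares.
\end{thm}

\begin{proof}
Let $G$ be an embedded $K_{2n,2n}$. The case $n=2$ is Lemma \ref{parity}(b).

Let $n=3$. Take $L$ to be the square $S$ given by Lemma \ref{parity}(c), and let $A$ and $B$ be the parts of $H=G-S$. Then $c(A,B)\neq0$. The edge set of $H$ is a sum of four squares, so $H$ has an active square. By Lemma \ref{step}(c), $H$ is not exceptional. By Lemma \ref{step}(a), $S$ absorbs $H$, and we have a connected link of three squares.

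Let $n\geq4$. By the previous case, $G$ contains a connected link of three squares. One of them, say $S$, links the other two. By Lemma \ref{absorb}, $S$ absorbs $G-S\cong K_{2n-2,2n-2}$.
\end{proof}

\begin{rem}
A cycle in $K_{r,s}$ uses at least two vertices from each part. So, for $n>1$, the graph $K_{r,s}$ is intrinsically $n$-linked if and only if $r,s\geq2n$. Also, $K_{2n,2n-1,1}$ contains $K_{2n,2n}$, so it is intrinsically $n$-linked for every $n>1$.
\end{rem}

\begin{cor}\label{edge}
Let $n\geq6$. In any embedding of $K_{2n,2n}$, each edge lies on a non-split link of $n$ components. Moreover, $K_{2n-1,2n-1,1}$ is intrinsically $n$-linked.
\end{cor}

\begin{proof}
Put $m=2n-1$. Let $H\cong K_{m,m}$ be obtained by deleting the ends of the given edge $ab$ from $K_{2n,2n}$, or the single vertex $z$ from $K_{m,m,1}$. For an edge $e=xy$ of $H$, let $S_e$ be $[ax;by]$ in the first case and $ze$ in the second. If some $S_e$ links two disjoint squares of $H$, then Lemma \ref{absorb} completes the proof. Suppose that none does.

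We count the pairs $(e,C)$ in which $C$ is a square of $H$ that links $S_e$. Each pair spans one copy of $K_{3,3}$. By Lemma \ref{parity}(a) and (b), every copy in $H$ is spanned by some pair. By Lemma \ref{star}, each $e$ occurs in at most $(m-2)(m-1)^2/4$ pairs. Therefore
\[
\binom m3^2\leq\frac{m^2(m-2)(m-1)^2}{4},
\]
which says that $m\leq11$. So $m=11$ and equality holds. It follows that each $K_{3,3}$ is spanned by exactly one pair, and that for each $S_e$ both blocks in Lemma \ref{star} have size five.

Fix a triple $Y$ in the second part of $H$. Sort the 165 triples $X$ in the first part into classes, according to the edge $e=xy$ of the pair that spans $X\cup Y$. If the center $v$ for $S_e$ is in the first part, then the class of $e$, if nonempty, consists of the 9 triples containing $\{x,v\}$. If the center is in the second part, then the class, if nonempty, has $5\cdot5=25$ members. Different classes of the first kind have disjoint pairs $\{x,v\}$, so there are at most five of them. But $165-9i$ is not divisible by 25 for $0\leq i\leq5$, a contradiction.
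\end{proof}

We now turn to graphs with any number of parts.

\begin{thm}\label{multi}
There is an $n_0$ such that, for all $n\geq n_0$, a complete multipartite graph is intrinsically $n$-linked if and only if it contains $n$ disjoint cycles.
\end{thm}

\begin{proof}
The condition is clearly necessary. Conversely, let $n$ be large, and let $G$ be an embedded complete multipartite graph with $n$ disjoint cycles. We will find a connected link of $n$ components.

Choose $n$ disjoint cycles with as few vertices as possible in total, and delete all other vertices. The cycles have no chords. So each is a triangle, or a square with two vertices in each of two parts, and $G$ has at most $4n$ vertices. We are free to merge parts of $G$ by deleting the edges between them.
\medskip

\textbf{Case 1:} One of the cycles is a square, say between the parts $P$ and $Q$.
\smallskip

No other cycle has two vertices outside $P\cup Q$. Otherwise these two vertices and the four vertices of the square would form two disjoint triangles, contrary to minimality. So all the squares lie between $P$ and $Q$, and each triangle has exactly one vertex in each of $P$ and $Q$. Merge the other parts into one part $R$. Then $G\cong K_{2n-t,2n-t,t}$, where $t$ is the number of triangles and $0\leq t<n$.
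\smallskip

\textbf{Case 1(a):} $t<\eta n$.
\smallskip

By Lemma \ref{parity}(b), at least two of the 18 pairs of disjoint squares in any $K_{4,4}$ are linked. By averaging, some square $L$ between $P$ and $Q$ links at least $1/9$ of the squares in the graph $H\cong K_{q,q}$ on the rest of $P\cup Q$, where $q=2n-t-2$. A fixed square meets a proportion at most $8/q$ of the squares of $H$. So $H$ has two disjoint active squares, and we set them aside.

Let $z\in R$. Each active square of $H$ has an edge $e$ with $ze$ active, and each edge lies on a proportion $4/q^2$ of the squares. So $ze$ is active for at least $q^2/36$ edges $e$ of $H$. We now cover the vertices of $R$, one at a time, by disjoint active triangles that avoid the two squares set aside. This is possible because at each stage at most $2(t+2)q<q^2/36$ edges of $H$ are unavailable. What is left of $H$ is a copy of $K_{2k,2k}$, with $k=n-t-1$, containing the two squares set aside. By Lemma \ref{absorb}, $L$ absorbs it. We obtain a connected link with $1+t+k=n$ components.
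\smallskip

\textbf{Case 1(b):} $t\geq\eta n$.
\smallskip

Apply Lemma \ref{core} to the single type $\{P,Q,R\}$, obtaining a link $L$ of $j\leq\ell$ triangles. Put $s=n-t$. Since $L$ controls $P,Q$, we can choose $\min(s,2)$ disjoint active squares between $P$ and $Q$. Extend them to a copy of $K_{2s,2s}$ between $P$ and $Q$ in $G-L$. The link $L$ absorbs this copy, trivially if $s=1$ and by Lemma \ref{absorb} otherwise. The remaining vertices span $K_{t-j,t-j,t-j}$, and Lemma \ref{match} partitions them into active triangles. We obtain a connected link with $j+s+(t-j)=n$ components.
\medskip

\textbf{Case 2:} All the cycles are triangles.
\smallskip

A complete multipartite graph on $3h$ vertices can be partitioned into triangles exactly when every part has at most $h$ vertices. For sufficiency, number the vertices part by part and take the triangles $\{i,i+h,i+2h\}$. We may therefore merge parts of $G$ until any two of them together have more than $n$ vertices, while each still has at most $n$. Let $P_1,\dots,P_k$ be the parts, in nonincreasing order of size. Then $3\leq k\leq5$.

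We claim that there are a connected link $L$ of at most $\ell$ triangles and a partition $F$ of $G-L$ into triangles with the following properties.
\begin{enumerate}
\item[(i)] If a type occurs at least $\eta n$ times in $F$, then $L$ controls all three of its pairs.
\item[(ii)] Every type contains a pair that is controlled by $L$ and whose two parts each have more than $n/3$ vertices.
\end{enumerate}

Suppose first that $k\leq4$. Fix a partition of $G$ into triangles, and let $\Sigma$ consist of the types that occur in it at least $\eta n$ times. The type $\{P_1,P_2,P_3\}$ occurs at least $n/4$ times, because a fourth part has at most $3n/4$ vertices. Any two types share two parts. So Lemma \ref{core} gives a link $L$. As $\ell\leq\eta n$, we can take $F$ to have the original multiplicities of types, reduced by those in $L$. Then (i) holds. Every type contains two of $P_1,P_2,P_3$, and these parts have more than $n/2$ vertices each, so (ii) holds.

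Suppose next that $k=5$. From $3n>|P_5|+4(n-|P_5|)$ we get $|P_5|>n/3$. From $|P_3|+|P_4|+|P_5|>3n/2$ we get $|P_2|<3n/4$. Apply Lemma \ref{core} to the set of all types containing $P_1$. The resulting link $L$, of $j\leq\ell$ triangles, controls every pair of parts. Each part of $G-L$ has at most $n-j$ vertices, so $F$ exists, and (i) and (ii) hold. This proves the claim.

We now partition $G-L$ into active triangles, using each type as often as $F$ does. First consider the types that occur fewer than $\eta n$ times in $F$. There are at most ten types, so these account for fewer than $n/10$ triangles. We choose them one at a time. At each stage, both parts of the pair given by (ii) have at least $n/3-n/10-\ell>n/5$ unused vertices. The third part has an unused vertex $z$, since we never exceed the multiplicities in $F$. As $(n/5)^2>\e n^2$, property $(*)$ gives an active triangle of the required type through $z$ on unused vertices.

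The vertices that remain can be divided into copies of $K_{t,t,t}$, one for each type that occurs $t\geq\eta n$ times in $F$. By (i) and Lemma \ref{match}, each copy can be partitioned into active triangles. Together with $L$, the chosen triangles form a connected link of $n$ components.
\end{proof}

\begin{cor}
For $n\geq n_0$, the graphs $K_{n,n,n}$ and $K_{3n}$ are intrinsically $n$-linked. In particular, $m(n)=3n$.
\end{cor}

\begin{rem}
Some restriction on $n$ is needed in Theorem \ref{multi}, because $K_9$ is not intrinsically $3$-linked \cite{FNP}. The proof is effective, but the value of $n_0$ that it gives is enormous. We do not know whether $m(n)=3n$ for every $n\geq4$. We also leave open whether Corollary \ref{edge} holds for $n=3,4,5$.
\end{rem}

\section{Acknowledgment}

The idea of growing a link one square at a time, by studying which squares a given curve can link, is taken from O'Donnol \cite{OD}.

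\begin{thebibliography}{99}

\bibitem{BF} G. Bowlin and J. Foisy, \emph{Some new intrinsically 3-linked graphs}, J. Knot Theory Ramifications \textbf{13} (2004), 1021--1027.

\bibitem{CG} J. H. Conway and C. McA. Gordon, \emph{Knots and links in spatial graphs}, J. Graph Theory \textbf{7} (1983), 445--453.

\bibitem{DH} D. E. Daykin and R. H\"aggkvist, \emph{Degrees giving independent edges in a hypergraph}, Bull. Austral. Math. Soc. \textbf{23} (1981), 103--109.

\bibitem{DO} G. C. Drummond-Cole and D. O'Donnol, \emph{Intrinsically $n$-linked complete graphs}, Tokyo J. Math. \textbf{32} (2009), 113--125.

\bibitem{FFNP} E. Flapan, J. Foisy, R. Naimi, and J. Pommersheim, \emph{Intrinsically $n$-linked graphs}, J. Knot Theory Ramifications \textbf{10} (2001), 1143--1154.

\bibitem{FNP} E. Flapan, R. Naimi, and J. Pommersheim, \emph{Intrinsically triple linked complete graphs}, Topology Appl. \textbf{115} (2001), 239--246.

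\bibitem{vK} E. R. van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78.

\bibitem{Kl} D. J. Kleitman, \emph{A note on the parity of the number of crossings of a graph}, J. Combin. Theory Ser. B \textbf{21} (1976), 88--89.

\bibitem{OD} D. O'Donnol, \emph{Intrinsically $n$-linked complete bipartite graphs}, arXiv:math/0512205 (2005).

\bibitem{RST} N. Robertson, P. Seymour, and R. Thomas, \emph{Sachs' linkless embedding conjecture}, J. Combin. Theory Ser. B \textbf{64} (1995), 185--227.

\bibitem{Sa} H. Sachs, \emph{On spatial representations of finite graphs}, in: Finite and Infinite Sets, Colloq. Math. Soc. J\'anos Bolyai \textbf{37}, North-Holland, 1984, 649--662.

\end{thebibliography}

\end{document}
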